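\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathbb V}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
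\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{The Intrinsic Normal Cone and the Virtual Class of an Arbitrary Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the intrinsic normal cone of an arbitrary morphism of higher Artin stacks, with no finite type hypothesis and no base field. Aranha and Pstr\k{a}gowski expected such an extension to follow from flat versions of their axioms. We show that these fail, and determine for which flat maps they hold. We then associate an integral virtual fundamental class to any morphism of Noetherian Artin stacks with a perfect obstruction theory, without assuming a global resolution. For excellent stacks the obstruction theory may have infinite rank. As an application, integral Chow groups are contravariant for all morphisms of regular excellent schemes.
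\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The actual dimension of a moduli space is often larger than the one predicted by deformation theory, and the virtual fundamental class lets one compute as if the two agreed. Behrend and Fantechi obtain this class by intersecting the intrinsic normal cone with the zero section of an obstruction theory \cite{BF}. Aranha and Pstr\k{a}gowski extended the cone to morphisms of higher Artin stacks which are locally of finite type. They deduced a virtual class in Kresch's Chow group for morphisms of $1$-Artin stacks of finite type over a field, given a perfect obstruction theory with a global resolution \cite[Theorem 1.1]{AP}. They also raised the problem of removing the finite type hypothesis.

Morphisms which are not of finite type appear as soon as one maps the spectrum of a complete local ring, or of an affinoid algebra, to a moduli stack. Their cotangent complexes tend to be very large. For instance, $\Spec\mathbb C[[x]]\to\Spec\mathbb C$ has no perfect obstruction theory, since its module of differentials is not finitely generated. One should therefore also relax perfectness, and our main result does both.

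We use homological grading. As in \cite[Definition 8.1]{AP}, an \emph{obstruction theory} is a map $\varphi\colon\E\to L_{\X/\Y}[-1]$ with connective fibre. So that Chow groups make sense, Noetherian stacks are always assumed to be universally catenary and equipped with a dimension function.

\begin{Theorem}\label{thm:vir}
Let $f\colon\X\to\Y$ be any morphism of Noetherian higher Artin stacks and let $\varphi\colon\E\to L_{\X/\Y}[-1]$ be an obstruction theory. Suppose that either
\begin{enumerate}
\item[(i)] $\E$ is perfect of non-positive amplitude, or
\item[(ii)] $\X$ and $\Y$ are excellent, $\E$ has non-positive Tor-amplitude, and $h_0(\fib\varphi)$ is coherent.
\end{enumerate}
Then $\varphi$ has a locally constant virtual dimension $d$, and it determines a canonical virtual pullback
\[
f^!\colon\CH_n(\Y)\to\CH_{n+d}(\X)
\]
on Kresch's Chow groups with integer coefficients. If $\Y$ has pure dimension $r$, we obtain a virtual fundamental class $f^![\Y]\in\CH_{r+d}(\X)$. It equals the class of Aranha and Pstr\k{a}gowski whenever theirs is defined.
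\end{Theorem}

There is no base field, finite type hypothesis, global resolution or condition on stabilizers. Kresch's definition is recalled in this generality in \S\ref{sec:chow}.

Call $f$ a \emph{complete intersection} if $L_{\X/\Y}$ has Tor-amplitude at most $1$. For Noetherian schemes this is Avramov's notion \cite{Av}. Between excellent stacks, the identity of $L_{\X/\Y}[-1]$ then satisfies (ii).

\begin{Theorem}\label{thm:lci}
The pullbacks along complete intersection morphisms of excellent higher Artin stacks satisfy $(gf)^!=f^!g^!$. They agree with flat pullback for flat morphisms, and with Fulton's Gysin map for regular embeddings of schemes. In particular, the integral Chow groups $\CH^p$ are contravariant for all morphisms of regular excellent schemes or stacks.
\end{Theorem}

Both results rest on an extension of the normal cone. We regard morphisms of Artin stacks as the objects of an $\infty$-category whose maps are commutative squares. A square is \emph{smooth}, \emph{flat} or \emph{surjective} if its maps on sources and on targets both are. The \emph{normal sheaf} $\N_\X\Y$ is the abelian cone $\V_\X(L_{\X/\Y}[-1])$.

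\begin{Theorem}\label{thm:cone}
Up to equivalence, there is a unique functor $\cC$ from arbitrary morphisms of higher Artin stacks to stacks such that
\begin{enumerate}
\item on closed embeddings of schemes, $\cC$ is the classical normal cone,
\item $\cC$ preserves coproducts,
\item $\cC$ preserves smooth maps and smooth surjections,
\item $\cC$ commutes with pullbacks along smooth squares,
\item $\cC$ commutes with cofiltered limits of morphisms of affine schemes.
\end{enumerate}
Moreover, $\cC_\X\Y$ is naturally a closed substack of $\N_\X\Y$.
\end{Theorem}

The first four axioms are those of \cite[Theorem 1.3]{AP}. In the introduction of that paper it is suggested that (3) and (4) should hold for flat squares, and that this would remove the finite type hypothesis. That route is not available.

\begin{Theorem}\label{thm:flat}
Let $\sigma$ be a flat square between morphisms locally of finite type. Then $\cC(\sigma)$ is flat if and only if $\cC$ commutes with all pullbacks along $\sigma$. Over any field there is a finite, flat and surjective square of closed embeddings of smooth varieties for which both conditions fail.
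\end{Theorem}

The difficulty in Theorem \ref{thm:vir} is that the local models of the deformation to the normal cone are Rees algebras of infinitely generated ideals, in polynomial rings with infinitely many variables. Our main tool, Theorem \ref{thm:noeth}, says that these rings are nevertheless Noetherian, and of the expected dimension, at all points of finite codimension in the abelian cone of $\E$. It applies when $\E$ satisfies a Mittag-Leffler condition. We show in Proposition \ref{prop:adm} that excellence forces this condition.

We do not know whether excellence can be dropped from (ii), although Remark \ref{rem:exc} shows that our method needs it. We prove functoriality for complete intersections only, and not for general compatible triples of obstruction theories.

\subsection{Notation and conventions}
From now on an \emph{Artin stack} is a higher Artin stack as in \cite{AP}, but over $\mathbb Z$. It is \emph{Noetherian}, \emph{excellent} or \emph{regular} if it has a smooth hypercover by affine schemes with that property. On a Noetherian stack every discrete quasi-coherent sheaf is the union of its coherent subsheaves, by the usual argument with pushforward from an atlas.

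The abelian cone $\V_\X(\E)$ has $R$-points $\operatorname{map}(\E|_R,R)$ over $\X$. For a module, $\V(F)=\Spec\Sym F$. Tensor products and restrictions of complexes are derived, and $h_i$ denotes homology.

\subsection{Relation to other works}
For morphisms of Deligne--Mumford type over a field, with source stratified by global quotients, global resolutions were removed by Kresch \cite{Kr} and Manolache \cite{Man}. See \cite{Po} for an earlier treatment of Artin stacks, and \cite{CI} for stacks which are only locally of finite type. In its 2026 version, Khan's work \cite{Kh} gives integral virtual classes in motivic Borel--Moore homology for quasi-smooth morphisms and for perfect obstruction theories in the sense of \cite{AP}. It also identifies these groups with Kresch's for $1$-Artin stacks of finite type with affine stabilizers over a perfect field. All of these constructions concern morphisms locally of finite type. A derived deformation space is constructed in \cite{HKR}, and is compared there with that of \cite{AP} under the same hypothesis.

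For arbitrary morphisms of regular separated schemes of finite dimension, pullbacks on Chow groups are known with rational coefficients from the work of Gillet and Soul\'e \cite{GS}. Integral ones are known in equal characteristic, by Bloch's formula and \cite{Pa}. Theorem \ref{thm:lci} covers integer coefficients in mixed characteristic.

Several ideas are borrowed. Intersecting with the zero section one component at a time, after modifying its support, is the method of Chang and Li \cite{CL}. Treating flat Mittag-Leffler modules as vector bundles of infinite rank is Drinfeld's proposal \cite{Dr}, and Lemma \ref{lem:ML} is a form of criteria of Raynaud and Gruson \cite{RG}; see also \cite{DET}. The auxiliary ring in Lemma \ref{lem:structure} is a variant of the Cohen factorizations of \cite{AFH}. The use of tame symbols and of the double deformation space follows \cite{Ro,Kr2,KKP}.

\section{Preliminaries}

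\subsection{Flatness and the cotangent complex}

\begin{Lemma}\label{lem:flat}
Let $R\to R'$ be a ring map and let $t\in R$ be a nonzerodivisor on both rings. If $R/t\to R'/t$ and $R[1/t]\to R'[1/t]$ are flat, then so is $R\to R'$.
\end{Lemma}

\begin{proof}
For $i>0$, the functor $\Tor_i^R(R',-)$ vanishes on modules killed by $t$, and hence on $t$-power torsion modules. It also vanishes on $R[1/t]$-modules. Apply this to the kernel, target and cokernel of $M\to M[1/t]$.
\end{proof}

We use the following standard facts \cite{An,Qu,Av}.
\begin{enumerate}
\item[(L1)] The cotangent complex of a finite type map of Noetherian rings is represented by a connective complex of finite free modules.
\item[(L2)] For a field extension it lives in degrees $0$ and $1$, and $h_1$ vanishes exactly when the extension is separable. For a finitely generated extension its Euler characteristic is the transcendence degree.
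\item[(L3)] For a regular homomorphism, such as the completion of an excellent local ring, it is a flat module.
\item[(L4)] For any homomorphism between regular Noetherian rings it has Tor-amplitude in $[0,1]$.
\item[(L5)] If $B=P/I$ and $L_{B/P}$ has Tor-amplitude at most $1$, then $I/I^2$ is flat and $\Sym_B(I/I^2)\cong\gr_IP$. Here $P$ need not be Noetherian \cite[\S6]{Qu}.
\end{enumerate}

\subsection{Mittag-Leffler modules}

Let $F$ be a flat module over a Noetherian ring $B$. A \emph{subbundle} of $F$ is a finitely generated projective submodule with flat quotient. By Lazard's theorem, a map $B^n\to F$ which is injective on the fibre at $\p$ is the inclusion of a subbundle over $B_\p$.

A \emph{content} of $u\in B^n\otimes F=\operatorname{Hom}(B^n,F)$ is a smallest submodule $N\subseteq B^n$ with $u\in N\otimes F$. By flatness, contents commute with localization. The flat module $F$ is \emph{Mittag-Leffler} if every such $u$ has a content. This property holds for projective modules, is stable under base change, extensions and summands, and descends along faithfully flat maps \cite{RG}, \cite[Commutative Algebra]{St}.

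\begin{Lemma}\label{lem:ML}
If $F$ is Mittag-Leffler, then every finite subset of $F$ lies in a subbundle, Zariski locally on $\Spec B$. A flat module $F$ is Mittag-Leffler provided that
\begin{enumerate}
\item[(a)] for every $u\colon B^n\to F$, the set of primes $\p$ such that $u\otimes\kappa(\p)$ is injective is open, and
\item[(b)] for every map from $B$ to a complete discrete valuation ring $O$, the module $F\otimes O$ is separated.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $u$ has a content $N$ over $B_\p$. Write $u=\sum_{j=1}^m n_j\otimes f_j$, where the $n_j$ minimally generate $N$. The $f_j$ are linearly independent in $F\otimes\kappa(\p)$. Otherwise $(f_j)$ would lie in $N'\otimes F$ for a proper submodule $N'\subset B_\p^m$, whose image in $N$ is proper by Nakayama's lemma.

Extend the $f_j$ to a neighbourhood of $\p$. If $F$ is Mittag-Leffler, they are independent exactly where the content of $(f_j)$ is all of $B^m$, and this is an open condition. So they span a subbundle near $\p$, which proves the first claim.

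Now assume (a) and (b). It suffices to show that each $F_\p$ is Mittag-Leffler. Indeed, by (a) and the first paragraph, every $u$ then factors locally through a subbundle $F'$, and the images of $F'^\vee\to B^n$ glue to a content. By descent we may assume that $(B,\m)$ is complete local.

Each quotient domain of $B$ other than $B/\m$ is dominated by a complete discrete valuation ring. So (b) and flatness show that $F/\q F$ is separated for every prime $\q$. By d\'evissage and the Artin--Rees lemma, $M\otimes F$ is separated for every finitely generated $M$. The submodules $N_i$ with $u\in N_i\otimes F$ are stable under finite intersections. Let $N=\bigcap N_i$. By Chevalley's lemma, each $N+\m^kB^n$ contains some $N_i$. Hence $u$ vanishes in $(B^n/N)\otimes F$, and $N$ is a content.
\end{proof}

\subsection{Chow groups}\label{sec:chow}

A \emph{dimension function} on a Noetherian scheme is an integer-valued function $\delta$ which drops by one under each immediate specialization. A dimension function on a stack $\X$ is one on each smooth affine $U\to\X$, such that
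\begin{equation}\label{eq:delta}
\delta(u')=\delta(u)-\hgt(u')
\end{equation}
for smooth maps $U'\to U$ over $\X$. Here $u$ is the image of $u'$, and $\hgt(u')$ is the dimension of the local ring of the fibre at $u'$. The usual dimension on a stack of finite type over a field is an example, as is $\delta(u)=-\dim\mathcal O_{U,u}$ on a regular stack.

A morphism $T\to\X$ is \emph{projective} if $T$ is closed in the projectivization of a coherent sheaf. We then give $T$ the dimension function $\delta+\trdeg$. On a vector bundle we use \eqref{eq:delta} instead, so that pullback to the bundle preserves degrees.

A \emph{chain} on a Noetherian scheme $U$ is an element either of the group of cycles $\bigoplus_{u\in U}\mathbb Z$, graded by $\delta$, or of the group $\bigoplus_{u\in U}\kappa(u)^\times$. The divisor map $\dv$ from the second group to the first commutes with smooth pullback and proper pushforward. Chains satisfy smooth descent, and a chain on a stack is a compatible family of chains on the smooth affine schemes over it.

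\begin{Definition}\label{def:chow}
The group $\CH_n(\X)$ is generated by symbols $[T,\W,\beta]$, where $T\to\X$ is projective, $\W$ is a vector bundle on $T$, and $\beta$ is an $n$-cycle on $\V_T(\W)$. The relations are:
\begin{enumerate}
\item the symbol is additive in $\beta$ and vanishes on the image of $\dv$;
\item for a subbundle $\W\subseteq\W'$, it is unchanged by pulling $\beta$ back to $\V_T(\W')$;
\item $[T',p^*\W,\beta]=[T,\W,p_*\beta]$ for a map $p\colon T'\to T$ over $\X$.
\end{enumerate}
\end{Definition}

This is the definition of \cite[\S2.1]{Kr}, written in terms of generators and relations. Relations (1) and (2) give his groups $\widehat A$, and (3) is equivalent to dividing by his groups $\widehat B$. For a scheme one recovers the usual Chow group, by homotopy invariance.

We also need the \emph{tame symbol} $\partial_R(a,b)\in\kappa(R)^\times$, where $R$ is a reduced one-dimensional Noetherian local ring and $a,b$ are units in its total ring of fractions. It equals $b^{\pm\ord(a)}$ if $b$ is a unit of $R$, and it is antisymmetric. It is preserved by flat local maps $R\to R'$ with $\m_RR'=\m_{R'}$. If $R$ is instead reduced, local and equidimensional of dimension two, then
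\begin{equation}\label{eq:tame}
\sum_{\p\text{ of height }1}\ord_{R/\p}\,\partial_{R_\p}(a,b)=0.
\end{equation}
See \cite[Chow Homology and Chern Classes, \S\S5--6]{St}.

\section{The abelian cone associated to a Mittag-Leffler complex}

In this section we define cycles on abelian cones of infinite rank and intersect them with the zero section.

Let $F$ be a flat Mittag-Leffler module over a Noetherian ring $B$. Call a point $\xi\in\V(F)$ over $x\in\Spec B$ \emph{finite} if its height $\hgt(\xi)$ in the fibre is finite. If $B$ has a dimension function, put $\delta(\xi)=\delta(x)-\hgt(\xi)$. Points of infinite height play no role in this paper.

A prime of finite height in a polynomial ring over a field is extended from finitely many variables. So by Lemma \ref{lem:ML}, any finite collection of finite points, and of elements of their residue fields, is locally on $\Spec B$ pulled back from $\V(F')$ for a subbundle $F'$. The maps between the schemes $\V(F')$ are affine bundles.

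A \emph{chain on $\V(F)$} is a chain supported at finitely many finite points. We define $\dv$ by computing on some $\V(F')$. It commutes with pushforward along projective base changes, with pullback along smooth base changes, and with pullback along an inclusion of Mittag-Leffler modules with flat cokernel, since each of these statements holds for vector bundles.

\begin{Lemma}\label{lem:finite}
\begin{enumerate}
\item The local rings of $\V(F)$ at finite points are Noetherian. Generizations of finite points are finite, and $\delta$ is a dimension function on the set of finite points.
\item If $C\subseteq\V(F)$ is closed and $\delta\le n$ at all finite points of $C$, then only finitely many of them have $\delta=n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1) we may assume that $B$ is local. Then $\mathcal O_\xi$ is the filtered colimit of local rings of the schemes $\V(F')$. For large $F'$ the transition maps are flat and the maximal ideal generates the maximal ideal. Such a colimit is Noetherian \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. So generizations of $\xi$ are finite, and the claim about $\delta$ can be checked on some $\V(F')$.

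For (2), write $C$ as a directed intersection of finitely presented closed subschemes $C_i$. Each $C_i$ has finitely many irreducible components, and their generic points are finite. List the numbers of components with $\delta=m$, for $m$ decreasing from $\max\delta$ to $n$, and choose $i$ for which this list is lexicographically smallest. Then each component of $C_i$ with $\delta\ge n$ lies in every $C_j\subseteq C_i$, hence in $C$, and so has $\delta=n$. Every finite point of $C$ with $\delta=n$ is the generic point of one of these.
\end{proof}

Now let $\E$ be a bounded below complex of non-positive Tor-amplitude on a Noetherian stack $\X$. On each smooth $\Spec B\to\X$ it has a \emph{presentation}
\[
F\to F_{-1}\to\dots\to F_{-n}
\]
with $F$ flat and the $F_{-i}$ projective. Equivalently, $\E|_B\to F$ is a map to a flat module whose cofibre is a bounded complex of projectives in degrees $\le0$.

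Given a second presentation $F'$, the pushout of $F\leftarrow\E|_B\to F'$ splits as $F\oplus[F'_{-1}\to\cdots]$, and so maps to $F''=F\oplus F'_{-1}$. The cofibre of $F'\to F''$ is connective and is a bounded complex of projectives in degrees $\le0$, so it is a projective module. Thus both $F$ and $F'$ embed in $F''$, under $\E|_B$, with projective cokernel.

\begin{Definition}
We say that $\E$ is \emph{Mittag-Leffler} if the modules $F$ are. In that case a \emph{chain on $\V(\E|_B)$} is a chain supported at finitely many finite points of the affine spaces $\V(h_0(\E\otimes\kappa(x)))$, where $x\in\Spec B$. A \emph{chain on $\V(\E)$} is a compatible family of these.
\end{Definition}

We have $h_0(\E\otimes\kappa(x))=\ker(F\otimes\kappa(x)\to F_{-1}\otimes\kappa(x))$. So pullback identifies chains on $\V(\E|_B)$ with the \emph{translation invariant} chains on $\V(F)$, meaning those with the same pullback along the projection and the action $\V(F\oplus F_{-1})\rightrightarrows\V(F)$. These are preserved by $\dv$. The resulting divisor map does not depend on the presentation, by comparison with $F''$.

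Chains can be pulled back fibrewise along any map $\E'\to\E$ of Mittag-Leffler complexes which is injective on $h_0$ of every fibre. If $\E'$ is a vector bundle, we call such a map a \emph{subbundle} of $\E$. It is then a subbundle of each presentation, so pullback commutes with $\dv$.

\begin{Definition}
A \emph{model} of a chain $\gamma$ on $\V(\E)$ consists of a projective map $p\colon T\to\X$, a subbundle $\W\to\E|_T$, and a chain $\beta$ on $\V_T(\W)$ such that $\gamma=p_*q^*\beta$. Here $q\colon\V(\E|_T)\to\V_T(\W)$ is the projection.
\end{Definition}

\begin{Theorem}\label{thm:gysin}
Let $\E$ be Mittag-Leffler. Every chain on $\V(\E)$ has a model. For a cycle $\gamma$, the class
\[
0^!(\gamma):=[T,\W,\beta]\in\CH_*(\X)
\]
does not depend on the model. The homomorphism $0^!$ vanishes on the image of $\dv$, commutes with projective pushforward, and is unchanged by pullback along maps $\E'\to\E$ as above.
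\end{Theorem}

\begin{Lemma}\label{lem:nash}
Let $Z\subseteq\X$ be an integral closed substack and let $\W_0\subseteq h_0(\E|_Z)$ be a coherent subsheaf. Then there are a projective birational map $Z'\to Z$, with $Z'$ integral, and a subbundle $\W'\to\E|_{Z'}$ which agrees generically with $\W_0$.
\end{Lemma}

\begin{proof}
Locally, $\W_0$ lies in a subbundle $F'$ of a presentation $F$ of $\E|_Z$. The image of $F'^\vee\to\W_0^\vee$ does not change when $F'$ or $F$ is enlarged. These images therefore glue to a coherent sheaf on $Z$, generically equal to $\W_0^\vee$.

Let $Z'$ be the closure of the generic point of $Z$ in the Grassmannian of quotients of this sheaf of the generic rank. Let $\W'$ be the dual of the universal quotient. Locally $\W'$ is a subbundle of $F|_{Z'}$. Its map to $F_{-1}|_{Z'}$ vanishes generically, and hence vanishes. The resulting local maps $\W'\to h_0(\E|_{Z'})$ agree generically and have torsion-free target, so they glue.
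\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gysin}]
A chain is a finite sum of chains, each lying over the generic point of an integral closed substack $Z$. Such a chain is generically pulled back from $\V(\W_0)$ for a large enough coherent $\W_0\subseteq h_0(\E|_Z)$. Lemma \ref{lem:nash} then provides a model.

For independence, suppose that $p_*q^*\beta=0$. We must show that $[T,\W,\beta]=0$. By relation (3), we may assume that $T$ is a disjoint union of integral stacks $T_i$, each dominated by all components of $\beta$ lying over it. The contribution of $T_i$ to $p_*q^*\beta$ lies over the generic point of $p(T_i)$. So we may also assume that all $T_i$ have the same image $Z$.

Choose $\W_0\subseteq h_0(\E|_Z)$ whose pullback to each $T_i$ generically contains $\W$, and take $(Z',\W')$ from Lemma \ref{lem:nash}. Let $T_i'\subseteq T_i\times_ZZ'$ be the component birational to $T_i$. On $T_i'$ we have $\W\subseteq\W'$, because this holds generically and $F/\W'$ is flat. Now replace $\beta$ by its strict transform over $\coprod T_i'$, pull it back to $\V(\W')$, and push it forward to $\V_{Z'}(\W')$. These steps change neither $p_*q^*\beta$ nor, by relations (2) and (3), the symbol. All components of the new $\beta$ dominate $Z'$, and $p_*q^*$ is injective on such cycles because $Z'\to Z$ is birational. Hence $\beta=0$.

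If $(T,\W,b)$ is a model of $w$, then $(T,\W,\dv b)$ is a model of $\dv w$, so $0^!(\dv w)=0$. Finally, a model of a cycle is also a model of its pushforward and of its pullback.
\end{proof}

\section{The normal cone of an arbitrary morphism}

In this section we prove Theorems \ref{thm:cone} and \ref{thm:flat}. No stack is assumed to be Noetherian.

\begin{Definition}
A \emph{chart} $(A,B,P)$ of $f\colon\X\to\Y$ consists of smooth maps $\Spec A\to\Y$ and $\Spec B\to\X$, a compatible map $A\to B$, and a surjection $P\to B$ from a polynomial $A$-algebra in any set of variables. We denote its kernel by $I$. The chart is \emph{strict} if $\Spec B\to\X_A:=\X\times_\Y\Spec A$ is smooth.

A \emph{refinement} is a chart $(A',B',P')$ with compatible maps from $(A,B,P)$, such that $A\to A'$ and $B\to B'$ are smooth and $P'$ is polynomial over $P\otimes_AA'$.
\end{Definition}

The extended Rees algebra of a chart is $\Lambda=P[t,I/t]\subseteq P[t^{\pm1}]$, so that $\Lambda/t=\gr_IP$. We also put
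\begin{equation}\label{eq:theta}
\Theta=\cof\big(L_{\X/\Y}|_B[-1]\to L_{B/P}[-1]\big)\simeq\fib\big(L_{P/\Y}\otimes B\to L_{B/\X}\big).
\end{equation}
This is a bounded complex of projectives in degrees $\le0$. Hence every ring-valued point of $\N_\X\Y\times_\X\Spec B$ lifts to $\V(I/I^2)$. Thus the schemes $\V(I/I^2)$ cover $\N_\X\Y$ as soon as the schemes $\Spec B$ cover $\X$.

\begin{Lemma}\label{lem:refine}
For a refinement, $I/I^2\otimes_BB'\to I'/I'^2$ is injective with projective cokernel, $\Spec\gr_{I'}P'$ is the preimage of $\Spec\gr_IP$ in $\V(I'/I'^2)$, and $\Lambda\to\Lambda'$ is flat.
\end{Lemma}

\begin{proof}
Finitely many of the new variables suffice to generate $B'$. After a translation the others lie in $I'$, and they only adjoin variables to $\Sym(I'/I'^2)$ and to $\gr_{I'}P'$. So we may assume that $P\to P'$ is smooth.

Then $\Spec B'\subseteq\Spec P'/IP'$ is a closed embedding of smooth $B$-schemes. Locally there is therefore an \'etale map $P[y_1,\dots,y_m,z_1,\dots,z_n]\to P'$ with $I'=(I,z_1,\dots,z_n)$ \cite[II, \S4]{SGA}. By flat base change, $\gr_{I'}P'=\gr_IP\otimes_BB'[z_1,\dots,z_n]$. This proves the first two claims, and the third follows from Lemma \ref{lem:flat}.
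\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The cotangent complex takes pullbacks along flat squares to pushouts, so $\N$ commutes with these pullbacks. For two charts, it follows that $\V(I_1/I_1^2)\times_{\N_\X\Y}\V(I_2/I_2^2)$ is the normal sheaf of
\[
\Spec B_1\times_\X\Spec B_2\to\Spec P_1\times_\Y\Spec P_2.
\]
This normal sheaf is covered by the schemes $\V(I'/I'^2)$ of common refinements. By Lemma \ref{lem:refine}, the closed subschemes $\Spec\gr_IP$ thus agree on overlaps. They descend to a closed substack $\cC_\X\Y\subseteq\N_\X\Y$.

Given a square $f'\to f$, any chart of $f'$ maps, after passing to a smooth cover, to a chart of $f$. The classical normal cone is functorial, so $\cC$ is a subfunctor of $\N$. Axioms (1) and (2) are clear.

If $f'\to f$ is smooth, every chart of $f'$ is a chart of $f$. So $\cC(f')=\cC(f)\times_{\N(f)}\N(f')$, and it suffices to check (3) and (4) for $\N$. We have seen (4). For (3), the map $\N(f')\to\N(f)\times_\X\X'$ is a torsor under the abelian cone of a perfect complex of non-positive amplitude, and so it is a smooth surjection \cite[\S3]{AP}.

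For (5), use the charts $P_i=A_i[B_i]$. Both $L$ and $\gr$ commute with filtered colimits. Hence $\N(f)=\varprojlim\N(f_i)$, and a point of $\V(I/I^2)$ lies in the cone exactly when all of its images do.

It remains to prove uniqueness. As in \cite[\S\S4--5]{AP}, axioms (2)--(4) imply that $\cC$ takes the \v Cech nerve of a smooth cover to a colimit diagram. So $\cC$ is determined by its restriction to morphisms of affine schemes. By (5) it is determined by its restriction to morphisms of affine schemes of finite type over $\mathbb Z$. Such a morphism has a smooth cover whose \v Cech nerve consists of closed embeddings, and there (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By axioms (2)--(4), both conditions are local for the smooth topology on the source and target of $\sigma$, and the second can be tested on closed embeddings of affine schemes. So let $\sigma$ be given by a map $(P,I)\to(P',I')$ of rings with ideals, where $P\to P'$ is flat. Write $\Lambda\to\Lambda'$ for the map of extended Rees algebras.

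Suppose that $\Lambda/t\to\Lambda'/t$ is flat. Then $\Lambda\to\Lambda'$ is flat by Lemma \ref{lem:flat}. For a third pair $(P'',I'')$ under $(P,I)$, the ring $\Lambda'\otimes_\Lambda\Lambda''$ is therefore $t$-torsion-free. So it is the Rees algebra of the pushout pair. Reducing modulo $t$ gives the second condition.

Conversely, assume the second condition, and let $M$ be a $\Lambda/t$-module. Choose an exact sequence $0\to M_1\to M_0\to M\to0$ with $M_0$ free over $\Lambda$. Let $S=\Lambda\oplus M_1$ be the trivial square-zero extension. Then $t$ is a nonzerodivisor on $S$, the pair $(P,I)$ maps to $(S,tS)$, and the normal cone of the latter is $\mathbb A^1_{S/t}$.

Apply the second condition to this pair and restrict to the section $1$ of $\mathbb A^1_{S/t}$. We find that the quotient of $\Lambda'\otimes_\Lambda S$ by its $t$-power torsion submodule $N$ induces an isomorphism modulo $t$. This means that $N=tN$. On the other hand,
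\[
N=\ker(\Lambda'\otimes M_1\to\Lambda'\otimes M_0)=\Tor_1^{\Lambda/t}(\Lambda'/t,M)
\]
is killed by $t$. Hence $N=0$, and $\Lambda/t\to\Lambda'/t$ is flat.

For the example, let $\sigma$ be the endomorphism of $\{0\}\hookrightarrow\mathbb A^1_k$ given by $x\mapsto x^2$. It induces the zero map $\mathbb A^1_k\to\mathbb A^1_k$ on normal cones, which is neither flat nor surjective. The pullback of $\{0\}\hookrightarrow\{0\}$ along $\sigma$ has normal cone $\Spec k[x]/x^2$, while the fibre product of the normal cones is $\mathbb A^1_k$.
\end{proof}

\section{The deformation space}

In this section we study the ring $\Lambda=P[t,I/t]$, whose spectrum is the deformation to the normal cone of a chart. Let $A\to B$ be any homomorphism of Noetherian rings, and write $B=P/I$ with $P$ polynomial over $A$. Let $F\to I/I^2$ be a surjection from a flat Mittag-Leffler $B$-module, so that $\Spec\Lambda/t\subseteq\V(F)$.

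For $x\in\Spec B$ over $y\in\Spec A$, let $\n$ be the maximal ideal of the local ring of $P\otimes_A\kappa(y)$ at $x$. We have a natural map
\begin{equation}\label{eq:index}
\theta_x\colon F\otimes\kappa(x)\to\n/\n^2,\qquad e(x)=\dim\coker\theta_x,\qquad o(x)=\dim\ker\theta_x.
\end{equation}
The number $e(x)$ is finite, since it is the embedding dimension of $B\otimes\kappa(y)$ at $x$.

\begin{Theorem}\label{thm:noeth}
Let $\xi\in\Spec\Lambda/t$ be a finite point over $x$. Then $\Lambda_\xi$ is Noetherian. If $A_y$ is formally equidimensional, then so is $\Lambda_\xi$, and
\[
\dim\Lambda_\xi=\dim A_y+1+\hgt(\xi)+e(x)-o(x).
\]
\end{Theorem}

We first describe the completion. We do this for a flag of ideals, since flags of length two are needed in \S\ref{sec:lci}.

Let $I=I_1\supseteq\dots\supseteq I_m\supseteq I_{m+1}=0$ be ideals of $P$. Put $\tau_j=t_1\cdots t_j$ and
\[
\Gamma=P[t_1,\dots,t_m,\ I_1/\tau_1,\dots,I_m/\tau_m].
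\]
Let $\bar I_j\subseteq\n/\n^2$ be the span of $I_j$. Suppose that we are given a $\kappa(x)$-vector space $H$ and surjections
\[
H\to\bigoplus_j(I_j/I_{j+1})\otimes\kappa(x)\to\bigoplus_j\bar I_j/\bar I_{j+1},
\]
the second being the natural one. Let $o$ be the dimension of the kernel $H_0$ of the composite. The fibre of $\Gamma/(t_1,\dots,t_m)$ at $x$ is a quotient of $\Sym H$. Let $\xi$ be a point of this fibre whose height $\hgt(\xi)$ in $\Sym H$ is finite. The maximal ideal of $\Gamma_\xi$ is then finitely generated, so its completion $O$ is Noetherian.

\begin{Lemma}\label{lem:structure}
Suppose that $\tau_m$ is a nonzerodivisor on $O$. Then $O[1/\tau_m]$ is flat over $\Gamma[1/\tau_m]$. If $A_y$ is formally equidimensional, then $O$ is equidimensional of dimension $\dim A_y+m+\hgt(\xi)+e(x)-o$.
\end{Lemma}

\begin{proof}
We may assume that $A=A_y$. Write $t$ for $(t_1,\dots,t_m)$. Choose elements $a_\alpha\in I_{j(\alpha)}$ which give a basis of $\bigoplus\bar I_j/\bar I_{j+1}$. Their images in $\n/\n^2$ then form a basis of $\bar I_1$. Define $P[t,u]\to\Gamma$ by $u_\alpha\mapsto a_\alpha/\tau_{j(\alpha)}$, and let $\q$ be the preimage of $\xi$. Lifting the $a_\alpha$ to $H$ gives $\Sym H=\kappa(x)[u]\otimes\Sym H_0$. So the height $h'$ of $\q$ in $\kappa(x)[u]$ is at most $\hgt(\xi)$. Let $O'$ be the completion of
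\[
P[t,u]_\q/(\tau_{j(\alpha)}u_\alpha-a_\alpha)_\alpha.
\]

\emph{Step 1: $O'$ is Noetherian and flat over $A[t]$.} Write $\widehat A=R/\mathfrak j$ with $R$ regular local. Let $S$ be the local ring obtained from $P[t,u]_\q$ by replacing the coefficient ring $A$ with $R$, and lift the $a_\alpha$ to polynomials $\tilde a_\alpha$ over $R$. The ring $S$ is a filtered colimit of regular local rings, so $\gr S=\Sym(\m_S/\m_S^2)$. The space $\m_S/\m_S^2$ has a filtration whose successive quotients come from $\m_R/\m_R^2$, the span of the $t_j$, the space $\n/\n^2$, and the cotangent space of $\kappa(x)[u]$ at $\q$.

The elements $\tau_{j(\alpha)}u_\alpha-\tilde a_\alpha$ are linearly independent modulo the first two steps of this filtration. The quotient of $S$ by them therefore has a polynomial ring in
\[
\dim R+m+e(x)+h'
\]
variables as its associated graded ring. Its completion $\widetilde O$ is thus a regular Noetherian local ring of this dimension. Regular parameters of $R$, together with the $t_j$, are part of a regular system of parameters of $\widetilde O$. Hence $\widetilde O$ is flat over $R[t]$, and $O'=\widetilde O/\mathfrak j\widetilde O$ is flat over $\widehat A[t]$.

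By flatness, each minimal prime of $\mathfrak j\widetilde O$ lies over a minimal prime of $\mathfrak j$ and has the same height. So if $\widehat A$ is equidimensional, then $O'$ is equidimensional of dimension $\dim A+m+e(x)+h'$.

\emph{Step 2: $O$ is a completed local ring of $D=O'[I_1/\tau_1,\dots,I_m/\tau_m]\subseteq O'[1/\tau_m]$.} Since $O'$ is Noetherian, $D$ is a finitely generated $O'$-algebra. Since $\tau_m$ is a nonzerodivisor on $D$ and on $O$, we have maps $\Gamma\to D\to O$. Let $\widehat D$ be the completion of $D$ at the preimage of $\m_O$. We obtain local maps $O\to\widehat D\to O$. Their composite fixes $\Gamma$, so it is the identity. The other composite fixes $P[t,u]$, hence $O'$ by continuity, and hence $D$. So it is also the identity, and $O\cong\widehat D$.

\emph{Step 3: flatness.} By Step 2, $O[1/\tau_m]$ is flat over $D[1/\tau_m]=O'[1/\tau_m]$, and so over $A[t]$. Now adjoin finitely many of the variables of $P$ to $A$. This changes neither $\Gamma$, $\xi$ and $O$ nor the hypotheses. So $O[1/\tau_m]$ is flat over $A'[t]$ for every such enlargement $A'$. Passing to the colimit, it is flat over $P[t]$, and hence over $\Gamma[1/\tau_m]=P[t][1/\tau_m]$.

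\emph{Step 4: dimension.} The residue field of $\xi$ is finitely generated over that of $\q$, by Step 2. Let $b$ be its transcendence degree. The point $\xi$ has height $\hgt(\xi)-h'$ in $\kappa(\q)\otimes\Sym H_0$, so $o=\hgt(\xi)-h'+b$. Suppose that $\widehat A$ is equidimensional. Each irreducible component of $\Spec D$ is birational to one of $\Spec O'$. By the dimension formula, those through our point have local dimension $\dim O'-b$. As $D$ is excellent, $\widehat D$ is equidimensional of this dimension, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
By Lemma \ref{lem:finite}, $\Lambda_\xi/t$ is Noetherian. So the $t$-adic completion of $\Lambda_\xi$ is Noetherian and $t$-torsion-free, and the same holds for the completion $O$ at the maximal ideal. Lemma \ref{lem:structure} applies with $m=1$ and $H=F\otimes\kappa(x)$. It shows that $O[1/t]$ is flat over $\Lambda[1/t]$. Also $O/t$ is flat over $\Lambda_\xi/t$, being its completion. By Lemma \ref{lem:flat}, $\Lambda_\xi\to O$ is faithfully flat. Hence $\Lambda_\xi$ is Noetherian. The remaining claims are part of Lemma \ref{lem:structure}.
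\end{proof}

\section{The virtual fundamental class}

In this section we prove Theorem \ref{thm:vir}. Let $f\colon\X\to\Y$ be a morphism of Noetherian stacks, and let $\varphi\colon\E\to L_{\X/\Y}[-1]$ be an obstruction theory of non-positive Tor-amplitude. All charts are now strict.

\begin{Construction}\label{con:F}
Fix a chart. Since $\cof\varphi$ is $1$-connective, \eqref{eq:theta} shows that $L_{\X/\Y}|_B[-1]\to\cof\varphi|_B$ extends over $L_{B/P}[-1]$, uniquely up to homotopy. Let $F$ be the fibre of the extension. We obtain a pushout square
\[
\begin{CD}
\E|_B @>>> F\\
@VVV @VVV\\
L_{\X/\Y}|_B[-1] @>>> L_{B/P}[-1].
\end{CD}
\]
The complex $F$ is connective and of non-positive Tor-amplitude. So it is a flat module and gives a presentation of $\E$. It surjects onto $I/I^2$. For a refinement, $F\otimes B'\to F'$ is injective with the projective cokernel of Lemma \ref{lem:refine}, and the cone in $\V(F')$ is the preimage of the cone in $\V(F)$.

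Since the chart is strict, there is a cofibre sequence $L_{B/\X_A}[-1]\to\Theta\to\Omega_{P/A}\otimes B$. It gives
\begin{equation}\label{eq:h0}
h_0(\E\otimes\kappa(x))=\ker\big(F\otimes\kappa(x)\to\Omega_{P/A}\otimes\kappa(x)\big).
\end{equation}
\end{Construction}

\begin{Definition}
We call $\varphi$ \emph{admissible} if $\E$ is Mittag-Leffler and the numbers $o(x)$ of \eqref{eq:index} are finite on all charts. Its \emph{virtual dimension} at $x$ is then
\[
d(x)=\delta(x)-\delta(y)+e(x)-o(x).
\]
\end{Definition}

The complex $L_{\kappa(x)/\kappa(y)}[-1]$ is $\n/\n^2\to\Omega_{P/A}\otimes\kappa(x)$. So the cofibre sequence for $\Theta$ gives
\begin{equation}\label{eq:chi}
e(x)-o(x)=\operatorname{rk}L_{B/\X_A}+\chi\big(\cof(\E\otimes\kappa(x)\to L_{\kappa(x)/\kappa(y)}[-1])\big).
\end{equation}
Pass to finitely generated extensions $\kappa(x')/\kappa(x)$ and $\kappa(y')/\kappa(y)$. By (L2), the last term drops by $\trdeg\kappa(x')/\kappa(x)-\trdeg\kappa(y')/\kappa(y)$. Comparing with the change in $\delta$, we see that $d$ is unchanged by refinement.

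For a representable map $T\to\Y$ of finite type, $\varphi$ induces an obstruction theory for $\X_T=\X\times_\Y T\to T$, whose modules $F$ are obtained by base change. The same computation shows that this preserves admissibility and $d$. For stacks of finite type over a field, \eqref{eq:chi} gives $d=-\operatorname{rk}\E$.

\begin{Proposition}\label{prop:adm}
Under either hypothesis of Theorem \ref{thm:vir}, $\varphi$ is admissible.
\end{Proposition}

\begin{proof}
In case (i), $\E$ has presentations by vector bundles, and $\ker\theta_x\subseteq h_0(\E\otimes\kappa(x))$ by \eqref{eq:h0}. So assume (ii). We check conditions (a) and (b) of Lemma \ref{lem:ML}, and obtain the finiteness of $o(x)$ along the way.

\emph{Condition (a).} Let $x\in\Spec B$ lie over $y$. Let $\bar B$ and $\bar A$ be the corresponding quotient domains, and put $\bar P=P\otimes_A\bar A$. Consider
\[
\psi\colon F\otimes\bar B\to L_{B/P}\otimes\bar B[-1]\to L_{\bar B/\bar P}[-1].
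\]
The fibre of the first map is connective with finitely generated $h_0$. The cofibre of the second is a shift of the cofibre of $L_{\bar A/A}\otimes\bar B\to L_{\bar B/B}$, so it has finitely generated homology by (L1).

By excellence, a dense open subset of $\Spec\bar B$ is regular and maps to the regular locus of $\Spec\bar A$. There the target of $\psi$ is a flat module by (L4), and $\ker\psi$ and $\coker\psi$ are finitely generated. At the generic point $\psi$ is $\theta_x$, so $o(x)$ is finite. Shrink the open set so that $\ker\psi$ and $\coker\psi$ are free. Then the image of $\psi$ is flat, so $\ker\psi$ is a subbundle of $F\otimes\bar B$.

Now let $u\colon B^n\to F$ be injective on the fibre at $x$. After adjoining finitely many variables of $P$ to $A$, we may assume that the image of $u$ in $I/I^2$ lies in the span of $A\cap I$. The preceding argument still applies, and now $\psi u=0$. So $u\otimes\bar B$ factors through the subbundle $\ker\psi$, and it is injective on all fibres over a dense open subset of $\Spec\bar B$. The set in (a) is also stable under generization. Hence it is open.

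\emph{Condition (b).} Let $B\to O$ be a map to a complete discrete valuation ring with fraction field $K$. Localize $A$ and $B$ at the images of its closed point. Call an $O$-module $M$ \emph{reduced} if $\operatorname{Hom}_O(K,M)=0$. For flat modules this means separated. Reduced modules are stable under submodules, products and extensions. They are also stable under quotients by finitely generated submodules $N$, because $\operatorname{Ext}^1_O(K,N)=0$.

The map $F\otimes O\to I/I^2\otimes O$ has finitely generated kernel. The map from $I/I^2\otimes O$ to the free module $\Omega_{P/A}\otimes O$ has kernel $h_1(L_{B/A}\otimes O)$. In view of the exact sequence
\[
h_2(L_{O/B})\to h_1(L_{B/A}\otimes O)\to h_1(L_{O/A}),
\]
it suffices to show that the left term is finitely generated and the right term is reduced.

Write $\widehat B$ as a quotient of a regular local ring $S$. By (L3) and (L4),
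\[
h_2(L_{O/B})\subseteq h_2(L_{O/\widehat B})\subseteq h_1(L_{\widehat B/S}\otimes O),
\]
and the last module is finitely generated.

Likewise $h_1(L_{O/A})\subseteq h_1(L_{O/\widehat A})$. Let $D\subseteq O$ be the image of $\widehat A$. By Cohen's theorem, $D$ is finite over a subring $R$ which is a power series ring over a field or a Cohen ring. By (L1), the maps
\[
h_1(L_{O/\widehat A})\to h_1(L_{O/D})\leftarrow h_1(L_{O/R})
\]
have finitely generated kernels and cokernels. So it suffices to show that $M=h_1(L_{O/R})$ is reduced. By (L4), $M$ is torsion-free, so it embeds in $h_1(L_{K/E})$, where $E=\Frac R$. In characteristic zero this group vanishes.

If $K$ has characteristic $p$, then $R=k[[z_1,\dots,z_n]]$ and $h_1(L_{K/E})\subseteq\Omega_{E/\mathbb F_p}\otimes_EK$. There is a family of subfields $k^p\subseteq k_\lambda\subseteq k$ with the following property. The ring $R$ is finite over each $R_\lambda=k_\lambda[[z_1^p,\dots,z_n^p]]$, and the maps $\Omega_{E/\mathbb F_p}\to\Omega_{E/\Frac R_\lambda}$ are jointly injective. See \cite[\S30]{Mat} or \cite[More on Algebra, ``Field extensions, revisited'']{St}. These maps remain jointly injective after extending scalars to $K$. Hence $M$ embeds in the product of the finitely generated modules $\Omega_{R/R_\lambda}\otimes O$, and so it is reduced.
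\end{proof}

For the rest of this section, $\varphi$ is admissible.

\begin{Lemma}\label{lem:pure}
The function $d$ is locally constant. If $\Y$ has pure dimension $r$, then on each chart $C=\Spec\gr_IP$ has only finitely many generic points $\eta$ which are finite. The cycles $\sum_\eta\operatorname{length}(\mathcal O_{C,\eta})[\eta]$ define a cycle $[\cC_\X\Y]$ of degree $r+d$ on $\V(\E)$.
\end{Lemma}

\begin{proof}
Suppose that $\delta=r$ at all generic points of $\Spec A$. Since $A$ is universally catenary, its local rings are formally equidimensional \cite[\S31]{Mat}. By Theorem \ref{thm:noeth}, at each finite point $\xi\in C$ the ring $\mathcal O_{C,\xi}$ is equidimensional and catenary, and
\begin{equation}\label{eq:pure}
\dim\mathcal O_{C,\xi}+\delta(\xi)=r+d(x).
\end{equation}

Let $x$ specialize to $x'$. To show that $d(x)=d(x')$, we may replace $\Spec A$ by the closure of $y$, so that \eqref{eq:pure} applies. The map $\Sym F\to\Sym(\n/\n^2)=\bigoplus\n^k/\n^{k+1}$ factors through $\gr_IP$. Its kernel is therefore a point $\xi\in C$ over $x$, and $\hgt(\xi)=o(x)$ is finite. Near $x'$, this point is pulled back from a linear subspace of the fibre of some $\V(F')$ at $x$. So it specializes to the finite point $\xi'$ pulled back from the origin over $x'$. The left side of \eqref{eq:pure} takes the same value at $\xi$ and $\xi'$. Hence $d(x)=d(x')$, and $d$ is locally constant.

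Now let $\Y$ have pure dimension $r$. By \eqref{eq:pure}, the finite points of $C$ have $\delta\le r+d$, with equality exactly at the generic ones. So Lemma \ref{lem:finite} gives finiteness. The cycles are compatible with refinement by Construction \ref{con:F}.

Write $P=A[v]$, and map $P[v']$ to $B$ by $v'\mapsto0$. The maps $v\mapsto v$ and $v\mapsto v+v'$ are two refinements. On cones they induce the projection and the translation action of $\V(\Omega_{P/A}\otimes B)$. So the cycle is invariant under this action. By \eqref{eq:h0} it is a cycle on $\V(\E|_B)$, and these cycles descend to $\X$.
\end{proof}

Let $T\to\Y$ be projective, or a vector bundle over a projective $\Y$-stack. We define the \emph{specialization} from cycles on $T$ to cycles on $\V(\E|_{\X_T})$ by
\[
\spe[V]=[\cC_{\X_V}V]
\]
for integral closed substacks $V\subseteq T$. It raises degrees by $d$.

\begin{Proposition}\label{prop:sp}
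Specialization commutes with smooth pullback and projective pushforward, and it preserves the image of $\dv$. If $\Y$ has pure dimension, then $\spe[\Y]=[\cC_\X\Y]$.
\end{Proposition}

\begin{proof}
On a chart of $\X_T\to T$, let $\Lambda_V$ be the Rees algebra of the induced chart over $V$. Then $\Spec\Lambda_V$ is the closure in $\Spec\Lambda$ of the preimage of $V$ in $\Spec P[t^{\pm1}]$. Its local rings at finite points are Noetherian by Theorem \ref{thm:noeth}, and $\spe[V]$ is the divisor of $t$ on them.

For the last claim, let $\eta$ be a finite generic point of the cone of $f$. The ring $\Lambda_\eta$ is one-dimensional. Its minimal primes are extended from those of $A$, with the same multiplicities. So the claim is the additivity of $\operatorname{length}(\Lambda_\eta/t)$ over components \cite[Lemma A.2.7]{Fu}. Compatibility with smooth pullback follows from Lemma \ref{lem:refine}.

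Let $V'\to V$ be a projective surjection of integral stacks. If $\dim V'>\dim V$, the pushforward of $\spe[V']$ vanishes, because by \eqref{eq:pure} the cone over $V$ has no finite points of that degree. Otherwise, the schemes $\Spec\Lambda_{V'}$ glue to a scheme projective over $\Spec\Lambda_V$, which is generically finite of the same degree as $V'\to V$. Over each Noetherian ring $\Lambda_{V,\eta}$, the pushforward of the divisor of $t$ is this degree times the divisor of $t$.

Finally, let $a$ be a nonzero rational function on $V$. Let $w$ be the chain whose value at each finite generic point $\eta$ of the cone over $V$ is $\partial_{\Lambda_{V,\eta}}(a,t)$. A refinement induces flat local maps between these rings under which the maximal ideal generates the maximal ideal, and it preserves $a$ and $t$. So $w$ is compatible with refinement. As in Lemma \ref{lem:pure}, it is therefore a chain on $\V(\E|_{\X_T})$.

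Apply \eqref{eq:tame} to $(a,t)$ at a finite point $\xi$ with $\dim\Lambda_{V,\xi}=2$. The primes containing $t$ contribute the multiplicity of $\xi$ in $\dv w$. A height one prime not containing $t$, at which $a$ is not a unit, is extended from a codimension one point of the chart of $V$, and $a$ has the same order at both. So these primes contribute the multiplicity of $\xi$ in $\spe(\dv a)$, up to a fixed sign. Thus $\spe(\dv a)=\pm\dv w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vir}]
By Proposition \ref{prop:adm} and Lemma \ref{lem:pure}, $\varphi$ is admissible and $d$ is locally constant. Let $[T,\cQ,\alpha]$ be a generator of $\CH_n(\Y)$, and let $p\colon\X_T\to\X$ be the projection. Since $\V(F)\times\V(\cQ)=\V(F\oplus\cQ)$, we may regard $\spe\alpha$ as a cycle on the abelian cone of the Mittag-Leffler complex $\E\oplus\cQ$ on $\X_T$. Define
\[
f^![T,\cQ,\alpha]=p_*0^!(\spe\alpha)\in\CH_{n+d}(\X).
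\]
This respects the three relations of Definition \ref{def:chow}, by Proposition \ref{prop:sp} and Theorem \ref{thm:gysin}. If $\Y$ has pure dimension, then $f^![\Y]=0^![\cC_\X\Y]$.

It remains to compare with \cite{AP}. There one is given a map $\E\to E$ to a vector bundle such that $\V(E)\to\V(\E)$ is a smooth surjection. The virtual class is the inverse image of the cycle $\beta_E$ of $\V(E)\times_{\V(\E)}\cC_\X\Y$ under Kresch's isomorphism $\pi^*\colon\CH_*(\X)\to\CH_*(\V(E))$.

Let $(T,\W,\beta)$ be a model of $[\cC_\X\Y]$. Then $\W$ is a subbundle of $E|_T$, and $\beta_E$ is obtained from $\beta$ by pulling back to $\V(E|_T)$ and pushing forward. So $f^![\Y]=[\X,E,\beta_E]$. The classes $\pi^*[\X,E,\beta_E]$ and $\beta_E$ are represented by the pullbacks of $\beta_E$ along the two projections $\V(E\oplus E)\to\V(E)$. These are rationally equivalent through the family of flat maps $(v,v')\mapsto(1-\lambda)v+\lambda v'$. So the two virtual classes agree.
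\end{proof}

\begin{Remark}\label{rem:exc}
Proposition \ref{prop:adm} fails without excellence, even for a map of regular rings. Let $A$ be a discrete valuation ring whose completion $B$ has fraction field inseparable over that of $A$. Then $L_{B/A}$ vanishes modulo the uniformizer, so $h_1(L_{B/A})$ is a nonzero vector space over $\Frac B$. It is contained in $F=I/I^2$, which is therefore not Mittag-Leffler.
\end{Remark}

\section{Pullback along complete intersections}\label{sec:lci}

In this section we prove Theorem \ref{thm:lci}. Let $f\colon\X\to\Y$ and $g\colon\Y\to\cZ$ be complete intersection morphisms of excellent stacks. Put $\E_f=L_{\X/\Y}[-1]$, and similarly for $g$ and $gf$.

On $\X\times\mathbb P^1$, with coordinate $t$, let $\widetilde\E$ be the pushout of
\[
\E_{gf}\leftarrow f^*\E_g\to f^*\E_g\otimes\mathcal O(\{t=0\}).
\]
It is an extension of Mittag-Leffler complexes, and so is Mittag-Leffler. It equals $\E_{gf}$ away from $t=0$, and it restricts to $\E_f\oplus f^*\E_g$ at $t=0$.

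Choose a chart $(A,B,P)$ of $g$ with $P=A[v]$ and ideal $I$, and a chart $(B,C,B[w])$ of $f$. Put $Q=P[w]$ and $J=\ker(Q\to C)$. Then $(A,C,Q)$ is a chart of $gf$. The three conormal modules are flat and form an exact sequence
\[
0\to F_g\otimes C\to F_{gf}\to F_f\to0.
\]
Over $\mathbb A^1$, the complex $\widetilde\E$ is presented by the pushout $\widetilde F$ of $F_{gf}[t]\leftarrow F_g\otimes C[t]\xrightarrow{t}F_g\otimes C[t]$. The \emph{double deformation ring} is
\[
\Gamma=Q[s,t,J/s,I/st].
\]
Write $\Lambda_f$ and $\Lambda_{gf}$ for the Rees algebras with parameter $s$, and $\Lambda_g$ for the one with parameter $st$. Then
\begin{equation}\label{eq:open}
\Gamma[1/t]=\Lambda_{gf}[t^{\pm1}],\qquad\Gamma[1/s]=\Lambda_g[w,s^{\pm1}].
\end{equation}

\begin{Lemma}\label{lem:double}
We have $\Gamma/s=\Sym_{C[t]}\widetilde F$ and $\Gamma/t=\Lambda_f\otimes_B\Sym F_g$. The ring $\Gamma_\xi$ is Noetherian at each finite point $\xi$ of $\Spec\Gamma/(s,t)=\V(F_f\oplus F_g\otimes C)$.
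\end{Lemma}

\begin{proof}
There is a surjection $\Sym\widetilde F\to\Gamma/s$ sending $F_{gf}$ to $J/s$ and $F_g$ to $I/st$. By (L5) and \eqref{eq:open} it is an isomorphism after inverting $t$. Its source is $t$-torsion-free, so it is an isomorphism.

Thus $s,t$ is a regular sequence, and it follows that $s$ is a nonzerodivisor on $\Gamma/t$. So $\Gamma/t$ is the subring of $\Gamma[1/s]/t=(\Sym F_g)[w,s^{\pm1}]$ generated by $\Sym F_g$ and $\Lambda_f$. As $F_g$ is flat, this is their tensor product.

Now $\Gamma_\xi/s$ is Noetherian by Lemma \ref{lem:finite}. So is $\Gamma_\xi/t$, by Theorem \ref{thm:noeth} for $\Lambda_f$ followed by Lemma \ref{lem:finite}. As in the proof of Theorem \ref{thm:noeth}, the completion $O$ is then free of $s$-torsion and of $t$-torsion, and it is flat over $\Gamma$ modulo $s$ and modulo $t$. By Lemma \ref{lem:structure} for the flag $J\supseteq IQ$, it is also flat after inverting $st$. Two applications of Lemma \ref{lem:flat} show that $\Gamma_\xi\to O$ is faithfully flat.
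\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lci}]
Take a generator $[T,\cQ,[V]]$ of $\CH_n(\cZ)$, with $V$ integral. All chains below lie over $V$. As in the definition of $f^!$, we read them as chains over $T$ for complexes with an extra summand $\cQ$. We omit this summand, and the pushforward from $T$, from the notation. We will represent both $f^!g^![V]$ and $(gf)^![V]$ by cycles on $\V(\E_f\oplus f^*\E_g)$, and show that these cycles differ by a divisor.

Choose a model $\spe_g[V]=p_*q^*\beta$, and put $\gamma'=p_*q^*\spe_f(\beta)$. By Theorem \ref{thm:gysin}, $f^!g^![V]=0^!(\gamma')$. By Proposition \ref{prop:sp}, $\gamma'$ can be computed locally by descending $\spe_g[V]$ to $\V(F')$, for a subbundle $F'\subseteq F_g$, and applying $\spe_f$ there.

Next, let $\gamma$ be the cycle on $\V(\widetilde\E)$ which is the closure of $\spe_{gf}[V]\times(\mathbb P^1-\{0\})$. The divisor of $t$ on $\gamma$ is $\gamma_0-\gamma_\infty$, where $\gamma_0$ lies over $0$ and $\gamma_\infty=\spe_{gf}[V]$ lies over $\infty$. Apply $0^!$ and push forward along $\X\times\mathbb P^1\to\X$. We obtain $(gf)^![V]=0^!(\gamma_0)$.

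Let $\Spec A_V$ be an affine open subset of $V\times_\cZ\Spec A$, and let $\Gamma_V$ be the double deformation ring of the charts obtained by base change to $A_V$. It is a reduced quotient of $\Gamma\otimes_AA_V$. By Lemma \ref{lem:double} it is Noetherian at finite points $\xi$ with $s=t=0$. So Lemma \ref{lem:structure} applies to it, with $H=(F_f\oplus F_g)\otimes\kappa(x)$. By the snake lemma, the number $o$ in that lemma is the number $o(x)$ for $gf$. Hence $\Gamma_{V,\xi}$ is formally equidimensional, and
\[
\dim\Gamma_{V,\xi}+\delta(\xi)=n+d_{gf}+2.
\]
By Lemma \ref{lem:finite}, only finitely many such points $\eta$ have $\dim\Gamma_{V,\eta}=1$. Let $\omega$ be the chain with value $\partial_{\Gamma_{V,\eta}}(s,t)$ at each of them.

Under a refinement of both charts, $\Gamma\to\Gamma'$ is flat modulo $s$ by Lemma \ref{lem:double}, and after inverting $s$ by \eqref{eq:open}. So it is flat, and $\omega$ is compatible with refinement, as in Proposition \ref{prop:sp}. The substitution
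\[
v\mapsto v+st\,v',\qquad w\mapsto w+s\,w'
\]
defines an automorphism of $\Gamma_V[v',w']$ which fixes $s$ and $t$. On $s=t=0$ it induces the translation actions for $\E_g$ and $\E_f$. Hence $\omega$ is translation invariant, and it defines a chain on $\V(\E_f\oplus f^*\E_g)$.

Apply \eqref{eq:tame} to $(s,t)$ at a finite point $\xi$ with $\dim\Gamma_{V,\xi}=2$. By \eqref{eq:open} and Lemma \ref{lem:double}, there are three kinds of contribution.
\begin{itemize}
\item The primes containing $s$ but not $t$ are the components of $\gamma$ through $\xi$. They contribute the multiplicity of $\xi$ in $\gamma_0$.
\item The primes containing $t$ but not $s$ are the deformation spaces of $f$ over the components of $\spe_g[V]$. They contribute the multiplicity of $\xi$ in $\gamma'$, with the opposite sign.
\item The primes containing both contribute the multiplicity of $\xi$ in $\pm\dv\omega$.
\end{itemize}
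So $\gamma_0-\gamma'=\pm\dv\omega$, and Theorem \ref{thm:gysin} gives $(gf)^!=f^!g^!$.

If $f$ is flat, then $\X_V\to V$ is a complete intersection. By (L5) its cone is all of $\V(\E_f|_{\X_V})$. Hence $\spe[V]$ is pulled back from $[\X_V]$, and $f^!$ is flat pullback. In particular, the identity morphism induces the identity. For a regular embedding of schemes, our definition is that of \cite[\S6.2]{Fu}.

Finally, any morphism of regular stacks is a complete intersection by (L4). Take $\delta=-\dim\mathcal O$. On a chart, let $\p\subset P$ be the prime of $x$. Both $F\otimes\kappa(x)$ and $\m_y/\m_y^2\otimes\kappa(x)$ embed in the cotangent space of $P_\p$, with quotients $\m_x/\m_x^2$ and $\n/\n^2$. Therefore $e(x)-o(x)=\dim B_x-\dim A_y$. So $d=0$, and $f^!$ preserves codimension.
\end{proof}

\end{document}
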